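# Square-root law and limits of effective-range universality in quantum drops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading finite-range correction to the energy of a self-bound Bose-Bose mixture whose effective ranges $r$ are large compared with its scattering lengths $a$. It is a three-body term proportional to a length $\mathcal L\sim\sqrt{|ar|}$, and it is parametrically larger than the corrections linear in $r$ obtained so far. For weak local potentials, $\mathcal L$ is the mean end-to-end distance of a three-step random walk. We find its sharp bounds at fixed $a$ and $r$, which show that universality in these two parameters is accurate for simple potentials but not exact. For a Feshbach resonance, $\mathcal L$ is imaginary or negative and gives no extra binding. The critical number of a free drop changes in proportion to $\mathrm{Re}\,\mathcal L$. For a drop confined in one direction, we prove that every local functional obeying an explicit bound has a critical number equal to a Townes number, independent of $\mathcal L$. This formula reproduces published Monte Carlo critical numbers for $^{39}$K to about 2%, and traces their reduction to the low-density slope of the fitted equation of state.

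## I. INTRODUCTION

A Bose mixture just beyond the mean-field collapse threshold forms a liquid, stabilized by the Lee-Huang-Yang (LHY) energy [1]. Drops of this liquid have been made with two hyperfine states of $^{39}$K, both in a planar trap [2] and in free space [3]. In the trap, they survive at smaller atom numbers than mean-field plus LHY theory (MF+LHY) predicts.

The effective ranges of this mixture are 15 to 20 times its scattering lengths. Cikojević, Vranješ Markić and Boronat [4] included them in diffusion Monte Carlo (DMC) calculations. In line with Refs. [5,6], they found that finite range lowers the energy, and that different potentials with the same $a$ and $r$ give nearly the same equation of state. A functional fitted to their data lowered the critical number in the trap by 11–25%. Its parameters are listed in Ref. [7].

The analytical theories now available [8,9] add derivative interactions and obtain a correction to the LHY energy that starts linearly in $r$. For a single component, it is known that a three-body coupling enters at a lower power of the density [10,11]. That coupling has been studied for weak potentials [12], and Pricoupenko and Petrov [13] calculated it at third order for potentials of zero mean. The ring diagram of Ref. [13] is the closest antecedent of our calculation. Near a narrow resonance, the imaginary part of the coupling is the known recombination rate [14,15]. To our knowledge, it has not been determined how far $a$ and $r$ constrain this term in the liquid.

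Here we calculate it for two mechanisms that produce a large effective range. We find the exact interval of values compatible with given $a$ and $r$ in several natural classes of potentials, and we obtain the critical numbers in both geometries. Section II defines the models and the expansion. Section III gives the results and their derivations, and Sec. IV discusses their scope.

## II. METHODS

We take equal masses, set $\hbar=m=1$, and write $\epsilon_k=k^2/2$, $\int_k=\int d^3k/(2\pi)^3$ and $g_{ij}=4\pi a_{ij}$. The densities are $n_1,n_2$, with $\rho=n_1+n_2$. We define $\bar a=\sqrt{a_{11}a_{22}}$ and $\delta a=a_{12}+\bar a<0$. In each channel, $k\cot\delta_0=-1/a+rk^2/2+\dots$. We consider two kinds of interaction.

**i) Soft potentials.** The $V_{ij}$ are radial, of fixed shape, with $\int(1+x^2)|V_{ij}|<\infty$ and range $R\gg\bar a$. Let $w_{ij}=V_{ij}/\int V_{ij}$, with Fourier transform $\hat w_{ij}$, and let $\sigma_{ij}^2=\int x^2w_{ij}$. The Born phase shift is $\tan\delta_0=-ka(1-\sigma^2k^2/3+\dots)$. Up to relative corrections of order $\bar a/R$,

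$$\sigma_{ij}^2=-\tfrac32\,a_{ij}r_{ij}. \tag{1}$$

A zero-range channel corresponds to $\hat w_{ij}=1$.

**ii) Feshbach resonances.** A zero-range background is supplemented by a molecular field $b$ of mass 2 and detuning $\nu$, with coupling $\Lambda(1+\delta_{ij})^{-1/2}(b^\dagger\psi_i\psi_j+\mathrm{h.c.})$. A pair with relative energy $E$ then interacts with strength

$$t(E)=g_{\rm bg}+\frac{\Lambda^2}{E-\nu},\qquad t(0)=g_{ij},\qquad t'(0)=\frac{4\pi a_{\rm res}}{\nu}=2\pi a_{ij}^2r_{ij}<0, \tag{2}$$

where $4\pi a_{\rm res}=-\Lambda^2/\nu$. We assume $|a_{\rm res}|\sim\bar a$ and put $R=|\nu|^{-1/2}\gg\bar a$.

In both cases $R\sim\sqrt{|ar|}$. If lengths are measured in $R$ and fields in $\sqrt\rho$, the action has the prefactor $\rho R^3$. At fixed $\rho\bar aR^2$, each loop therefore costs a factor $\bar a/R$. At low density, the two-loop terms in $\rho^2$ and $\rho^{5/2}$ only renormalize the scattering lengths, and the next one is of the order of Wu's term [16]. The energy density is thus

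$$\mathcal E=\tfrac12\sum_{ij}g_{ij}n_in_j+\mathcal E_1+O\big(\bar a^4\rho^3|\ln\rho\bar a^3|\big), \tag{3}$$

where $\mathcal E_1$ collects the remaining terms through one loop. The error estimate in Eq. (3) rests on this standard power counting. It is not a rigorous many-body bound.

As in Ref. [1], we set $\delta a=0$ in the fluctuation terms, at a relative cost $O(|\delta a|/\bar a)$. Define

$$\lambda=g_{11}n_1+g_{22}n_2,\qquad p_i=g_{ii}n_i/\lambda,\qquad v=(\sqrt{p_1},-\sqrt{p_2}).$$

For model i), Bogoliubov theory with the second Born term subtracted gives

$$\mathcal E_1=\frac12\int_k\epsilon_k\,\mathrm{Tr}\,f\!\left(\frac{M(k)}{\epsilon_k}\right),\qquad f(x)=\sqrt{1+2x}-1-x+\frac{x^2}2, \tag{4}$$

with $M_{ij}(k)=\lambda v_iv_j\hat w_{ij}(k)$. At zero range, $\mathcal E_1=\mathcal E_{\rm LHY}=8\lambda^{5/2}/15\pi^2$.

At the optimal composition, $p_i=\sqrt{a_{ii}}/(\sqrt{a_{11}}+\sqrt{a_{22}})$, $n_1=p_2\rho$ and $\lambda=4\pi\bar a\rho$. The MF+LHY energy per particle is then

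$$-A\rho+\frac{256\sqrt\pi}{15}\,\bar a^{5/2}\rho^{3/2},\qquad A=4\pi p_1p_2|\delta a|. \tag{5}$$

Its minimum $-e_0$ lies at a density $\rho_0$ where $\sqrt\lambda=5\pi p_1p_2|\delta a|/16\bar a^2$. Near this point the chemical potentials are of order $\lambda|\delta a|/\bar a$. The expansion below is controlled when

$$\ln\frac{\bar a}{|\delta a|}\ll\frac R{\bar a}\ll\frac{\bar a}{|\delta a|}. \tag{6}$$

## III. RESULTS

For both kinds of interaction we will show that

$$\mathcal E_1=\mathcal E_{\rm LHY}-\frac{\lambda^3\mathcal L}{8\pi}+O(\lambda R^2\,\mathcal E_{\rm LHY}), \tag{7}$$

with an explicit length $\mathcal L$ of order $\sqrt{|ar|}$. The equation of state of the liquid becomes

$$\boxed{\ \frac{E/N}{e_0}=-3\frac{\rho}{\rho_0}+2\Big(\frac{\rho}{\rho_0}\Big)^{3/2}-2\eta\Big(\frac{\rho}{\rho_0}\Big)^{2},\qquad \eta=\frac{75\pi^2}{1024}\,\frac{p_1p_2|\delta a|\,\mathcal L}{a_{11}a_{22}}\ } \tag{8}$$

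for $\rho$ of order $\rho_0$. To first order, the binding energy grows by the factor $1+2\,\mathrm{Re}\,\eta$, and the equilibrium density by $1+\frac83\mathrm{Re}\,\eta$.

**Soft potentials.** In model i),

$$\mathcal L=\sum_{i,j,l}p_ip_jp_l\,L_{ijl},\qquad L_{ijl}=\int|\mathbf x|\,(w_{ij}*w_{jl}*w_{li})(\mathbf x)\,d^3x. \tag{9}$$

With $\sigma^2=\sum_{ij}p_ip_j\sigma_{ij}^2$, the expansion continues as

$$\frac{\mathcal E_1}{\mathcal E_{\rm LHY}}=1-\frac{15\pi}{64}\mathcal L\sqrt\lambda+\frac43\sigma^2\lambda+o(\lambda R^2). \tag{10}$$

To derive this, write $f(x)=x^3/2+h(x)$ in $\mathcal E_1-\mathcal E_{\rm LHY}$. The cubic part contributes

$$\lambda^3\sum_{ijl}p_ip_jp_l\int_k\frac{\hat w_{ij}\hat w_{jl}\hat w_{li}-1}{k^4}.$$

Since $\int_k(1-\cos\mathbf k\cdot\mathbf x)/k^4=|\mathbf x|/8\pi$, this equals $-\lambda^3\mathcal L/8\pi$.

For the remainder, let $X=[M(k)-M(0)]/\epsilon_k$, so that $\|X\|\le C\lambda\min(R^2,k^{-2})$. The eigenvalues of $M(k)/\epsilon_k$ are $\lambda/\epsilon_k+d_+$ and $d_-$, with $|d_\pm|\le\|X\|$. For small $\lambda R^2$ both exceed $-1/4$, and in that range $|h'(x)|\le C\min(x^2,|x|^3)$. The eigenvalue $d_-$ therefore contributes $O(\lambda^4R^3)$.

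For the other eigenvalue, put $k=\sqrt\lambda\,\tilde k$. At fixed $\tilde k$,

$$d_+=v^TXv+O(\|X\|^2)=-\lambda\sigma^2/3+o(\lambda).$$

The change of $h$ is bounded by $C\lambda R^2\min(\tilde k^{-4},\tilde k^{-6})$, which is integrable against $\tilde k^4d\tilde k$. By dominated convergence, the contribution is asymptotically

$$-\frac{\lambda\sigma^2}6\int_k\epsilon_kh'(\lambda/\epsilon_k)=-\frac{\lambda^{7/2}\sigma^2}{24\pi^2}\int_0^\infty\!\Big(\frac{\tilde k^5}{\sqrt{\tilde k^2+4}}-\tilde k^4+2\tilde k^2-6\Big)d\tilde k .$$

The last integral is $-256/15$, which proves Eq. (10).

The $\sigma^2$ term is linear in the effective ranges and is of the type found in Refs. [8,9]. When each potential has one sign, it raises the energy. The larger square-root term lowers it, as DMC finds. That term comes from $k\sim1/R$, so an expansion of $\hat w$ in powers of $k^2$ misses it.

There is also a bound valid at every density. Suppose each potential has one sign and $M(k)\ge0$. On $x\ge0$, both $f$ and $-h$ are convex, increasing and zero at the origin, hence superadditive. Since $\mathrm{Tr}\,M(k)\le\lambda$,

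$$\mathcal E_{\rm LHY}-\lambda^3\mathcal L/8\pi\le\mathcal E_1\le\mathcal E_{\rm LHY}.$$

**Sharp limits of universality.** Let each potential have one sign. Then $w_{ij}$ is a probability density, and $L_{ijl}$ is the mean end-to-end distance of a walk with three independent isotropic steps. By Eq. (1), the scattering parameters fix only the mean-square steps.

Denote by $\mathcal L_{\rm shell}$, $\mathcal L_{\rm sq}$ and $\mathcal L_{\rm exp}$ the values for thin shells, square potentials and exponentials with the given $\sigma_{ij}$. Then:

- (a) for all such potentials, $0<\mathcal L\le\mathcal L_{\rm shell}$;
- (b) if each $|V_{ij}|$ is nonincreasing, $0<\mathcal L\le\mathcal L_{\rm sq}$;
- (c) if each $|V_{ij}|$ is also log-concave, $\mathcal L_{\rm exp}\le\mathcal L\le\mathcal L_{\rm sq}$.

Every value in the interior of each interval occurs.

The proof uses a concavity property familiar from Khintchine inequalities on spheres [17]. Let $\mathbf Y$ be the sum of two steps, and let the third have squared length $s$. Averaging over its direction gives the distance

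$$G_Y(s)=\begin{cases}Y+s/(3Y),& s\le Y^2,\\ \sqrt s+Y^2/(3\sqrt s),& s\ge Y^2.\end{cases}$$

This function is $C^1$. Its second derivative vanishes for $s<Y^2$ and equals $(Y^2-s)/4s^{5/2}$ beyond. Its average $G$ over $\mathbf Y$ is therefore concave, whatever the other steps are. We may thus replace the steps one at a time.

Jensen's inequality gives (a). A nonincreasing radial density is a mixture of uniform balls. With $\mathbf U$ uniform in the unit ball, $s\mapsto\langle G(sU^2)\rangle$ is concave, so Jensen's inequality also gives (b).

For (c) we use the classical crossing argument [18]. Let $w_e\ne w$ be the exponential density with the same $\sigma$. Since $\ln(w/w_e)$ is concave in the radius, $w>w_e$ on a single interval $(x_1,x_2)$. We must have $0<x_1<x_2<\infty$. Otherwise $(x^2-c)(w-w_e)$ would have one sign for some $c$, although its integral vanishes. If $l$ is the chord of $G$ through $x_1^2$ and $x_2^2$, then

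$$\int G(x^2)(w-w_e)\,d^3x=\int[G-l](x^2)\,(w-w_e)\,d^3x\ge0,$$

because the two factors have the same sign. This proves (c).

To approach $\mathcal L=0$, put weight $\theta\to0$ in a ball of mean-square radius close to $\sigma_{ij}^2/\theta$, and the rest in a narrow core. Intermediate values follow by continuous deformation within each class.

For equal ranges, $\mathcal L=(4/\pi)\int_0^\infty(1-\hat w^3)k^{-2}dk$, which gives

$$\frac{\mathcal L_{\rm exp}}\sigma=\frac{693}{128\sqrt{12}}=1.563,\qquad \frac{\mathcal L_{\rm sq}}\sigma=\frac{56079}{44800}\sqrt{\frac53}=1.616,\qquad \frac{\mathcal L_{\rm shell}}\sigma=\frac{13}8. \tag{11}$$

Over the whole class (c), the scattering parameters then fix the leading correction to $\pm1.7\%$.

For arbitrary ranges, let $S^2=\sigma_{ij}^2+\sigma_{jl}^2+\sigma_{li}^2$. Gaussians give $L_{ijl}=\sqrt{8/3\pi}\,S$. Throughout class (c),

$$\tfrac{\sqrt3}2\,S\le L_{ijl}\le S,$$

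a spread of about $\pm7\%$. The upper bound is Cauchy–Schwarz. For the lower one, an exponential step is a Gaussian step whose variance is multiplied by a gamma-distributed factor. By concavity of the square root, $L/S$ is at least its one-step value $\sqrt3/2$.

**Feshbach resonances.** Each resonance contributes

$$\mathcal L=\frac{8\pi(u\cdot v)^2}{\lambda}\,\frac{a_{\rm res}}{\sqrt{4\nu/3-i0}}, \tag{12}$$

where $u=(\sqrt{2n_1},0)$, $(0,\sqrt{2n_2})$ or $(\sqrt{n_2},\sqrt{n_1})$ for the channels 11, 22 and 12. By Eq. (2), $a_{\rm res}$ and $\nu$ have opposite signs. Thus $\mathcal L$ is imaginary for $a_{\rm res}>0$ and nonpositive for $a_{\rm res}<0$. A resonance gives no extra binding at this order.

To derive Eq. (12), expand about the atomic and molecular condensates, neglecting the small chemical potentials. Let $c_k$ be the two-component atomic annihilation operator. The quadratic Hamiltonian is the zero-range one with the full $g_{ij}$, plus

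$$\sum_k\Big[(\nu+\tfrac12\epsilon_k)b_k^\dagger b_k+\Lambda(b_k^\dagger\,u\!\cdot\! c_k+\mathrm{h.c.})-4\pi a_{\rm res}(u\!\cdot\! c_k)^\dagger(u\!\cdot\! c_k)\Big].$$

For $k\sim1/R$, pairs $(\mathbf k,-\mathbf k)$ are excited in the mode $v$ with amplitude $-\lambda/k^2$. The last term acts once on such a pair. The conversion term acts twice, through a state of one molecule and one atom with energy $\nu+3k^2/4$. No other process involving these terms contributes at order $\rho^3$. Their sum is

$$\lambda^2(u\cdot v)^2\int_k\frac{t(-3k^2/4+i0)-t(0)}{k^4}=-\lambda^2(u\cdot v)^2\,\frac{2a_{\rm res}}\pi\int_0^\infty\frac{dk}{k^2+4\nu/3-i0},$$

which gives Eq. (12). For $\nu<0$, the principal value of the integral is exactly zero.

The next term comes from $k\sim\sqrt\lambda$, where $t(E)$ can be linearized. Eliminating $b$ adds $\chi(\omega-\epsilon_k/2)$ to the normal self-energy of the mode $v$, with $\chi=t'(0)(u\cdot v)^2$. This rescales the frequency and the mass, and multiplies $\mathcal E_{\rm LHY}$ by $(1-\chi)^{-1}(1-\chi/2)^{-3/2}\simeq1+7\chi/4$.

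In addition, condensed pairs interact through $t(\mu_i+\mu_j)$ instead of $t(0)$. A first-order shift of the grand potential at fixed $\mu_i$ equals that of the energy at fixed $n_i$. The term linear in $r$ is therefore

$$2\pi a_{ij}^2r_{ij}\Big[\frac74(u\cdot v)^2\mathcal E_{\rm LHY}+\frac{n_in_j(\mu_i+\mu_j)}{1+\delta_{ij}}\Big], \tag{13}$$

with the MF+LHY chemical potentials. This completes Eq. (7).

In $^{39}$K, the large negative $r_{11}$ of the state $|1,0\rangle$ comes from a resonance with $a_{\rm res}>0$. Equation (12) becomes

$$\mathcal L=i\,p_1^2\sqrt{6a_{\rm res}|r_{11}|}. \tag{14}$$

Take the parameters of Ref. [4] at 56.230 G, with $a_{\rm res}\simeq a_{11}$ and zero range in the other channels. In units of the Bohr radius $a_0$, a square barrier gives $\mathcal L=238$, and the resonance gives $\mathcal L=220\,i$. Including the linear terms, the real part of $\mathcal E_1$ at $\rho_0$ falls by 10% for the barrier and by 2% for the resonance. The two models have the same scattering lengths and effective ranges.

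The imaginary part provides a check. For one component with $r=-2R^*$ and no background, the rate of loss events per volume is $-2\,\mathrm{Im}\,\mathcal E=32\sqrt3\pi^2\sqrt{a^7R^*}\,n^3$. This is the narrow-resonance rate of Ref. [14] divided by the condensate factor $3!$.

Over the experimental fields, the corresponding atom-loss coefficient is $(1.0\text{–}2.0)\times10^{-27}\,\mathrm{cm^6/s}$. The measured value is $7\times10^{-28}\,\mathrm{cm^6/s}$, uncertain by a factor of two [3].

Table I compares the soft-potential result with the DMC fits. The sign and scale agree, and the agreement improves as $|\delta a|$ decreases. At the lowest field the leading term overshoots by a factor of three. For $^{39}$K, $R/\bar a\approx6$, so the term omitted in Eq. (3) is not negligible.

**TABLE I.** Relative gain in binding energy over MF+LHY. We use Gaussian shapes and neglect the range of the 22 channel, which supplies less than 8% of $\sigma^2$ in magnitude. Lengths are in $a_0$.

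| $B$ (G) | $\sigma_{11}$ | $\sigma_{12}$ | $\mathcal L$ | $2\eta$ | DMC fit [7] |
|---|---|---|---|---|---|
| 56.230 | 333 | 286 | 421 | 0.44 | 0.14 |
| 56.453 | 348 | 286 | 435 | 0.28 | 0.13 |
| 56.639 | 362 | 286 | 449 | 0.15 | 0.11 |

**Critical number of a free drop.** We define $N_c$ as the onset of negative energy. Gradient corrections due to the range are of relative order $\lambda R^2\sim\eta^2$. In the units of Ref. [1], the functional to first order is therefore

$$\int\Big[\tfrac12|\nabla\phi|^2-\tfrac32\phi^4+\phi^5-\mathrm{Re}\,\eta\;\phi^6\Big]d^3x.$$

Call the first three integrals $T$, $-I$ and $J$ for the unperturbed threshold drop, whose norm is $\tilde N$. Zero energy gives $T-I+J=0$, and the virial theorem gives $2T-3I+9J/2=0$. Hence $I=5J/2$ and $\mu\tilde N=T-2I+5J/2=-J$. Keeping the energy zero requires

$$\frac{\delta N_c}{N_c}=-C_*\,\mathrm{Re}\,\eta,\qquad C_*=\frac{\int\phi^6}{\int\phi^5},\qquad \frac35\le C_*<\frac65. \tag{15}$$

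The lower bound follows from Cauchy–Schwarz and $\int\phi^5/\int\phi^4=3/5$. The upper bound holds because the field equation requires $3\phi^2>5\phi^3/2$ at the maximum of $\phi$. A Gaussian profile gives the estimate $C_*\approx0.64$. Since $C_*$ is a pure number, the sharp bounds (a)–(c) carry over to the shift of $N_c$.

**Critical number in a planar trap.** Here we can treat the equation of state $e(\rho)=E/N$ nonperturbatively. In oscillator units, the functional of Ref. [4] has the form

$$F[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+\tfrac12(z^2-1)\rho+\rho\,e(\rho)\Big]d^3x,\qquad\rho=|\psi|^2 .$$

Suppose that $e(\rho)/\rho\to-A$ as $\rho\to0$, and that

$$e(\rho)\ge\min\{0,\,-A\rho+\beta\rho^\gamma\},\qquad 1<\gamma\le\tfrac32, \tag{16}$$

where the power law has minimum $-D$ with $D\le1.9\,\hbar\omega_z$. Then $F$ takes negative values if and only if $N$ exceeds

$$N_T(A)=\frac{\sqrt{2\pi}\,\|Q\|_2^2}{4}\,\frac{\hbar^2a_{\rm ho}}{mA}. \tag{17}$$

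Here $a_{\rm ho}$ is the oscillator length, and $Q$ is the planar Townes soliton, with $\|Q\|_2^2=11.70$. Such a threshold is known in strictly planar models [19]. The task is to control the compression along $z$, since $D$ is comparable to $\hbar\omega_z$ in the experiment.

Let $\varphi(z)$ be normalized, with mean oscillator quantum number $\zeta$, and put $q=\sqrt{2\pi}\int|\varphi|^4$. Expand

$$\varphi(z)\varphi(z')=\sum_j\Phi_j(z_+)\varphi_j(z_-),\qquad z_\pm=(z\pm z')/\sqrt2,$$

in oscillator eigenfunctions $\varphi_j$. Then $\sum\|\Phi_j\|^2=1$ and $\sum j\|\Phi_j\|^2=\zeta-|\langle\hat a\rangle|^2\le\zeta$, where $\hat a$ is the lowering operator.

Set $z_-=0$ and take the $L^2$ norm in $z_+$. We have $\varphi_0(0)^2=1/\sqrt\pi$ and $\sum_{j\ge1}\varphi_j(0)^2/j=\ln2/\sqrt\pi$, so Cauchy–Schwarz gives $\sqrt q\le1+\sqrt{\zeta\ln2}$. For $q>1$ and $y=1-1/q$, it follows that

$$\frac{\zeta}{y^3}\ge\frac{q^3}{(\sqrt q-1)(\sqrt q+1)^3\ln2}>1.9 . \tag{18}$$

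The minimum of the middle expression is 1.908, at $\sqrt q=(\sqrt{13}-1)/2$. For $q\le1$ we set $y=0$.

Next, $\max_\rho(yA\rho-\beta\rho^\gamma)=Dy^{\gamma/(\gamma-1)}\le Dy^3$. Equation (16) therefore implies $e(\rho)\ge-(1-y)A\rho-Dy^3$.

At each point of the plane, write $\psi=\sqrt n\,\varphi(z)$, with $n=\int\rho\,dz$. The transverse and interaction energies of that column are at least

$$n(\zeta-Dy^3)-(1-y)q\frac{An^2}{\sqrt{2\pi}}\ge-\frac{An^2}{\sqrt{2\pi}}.$$

By Cauchy–Schwarz, the in-plane kinetic energy is at least $\frac12\int|\nabla\sqrt n|^2$. The sharp planar inequality [20] reads $\int n^2\le2N\|Q\|_2^{-2}\int|\nabla\sqrt n|^2$. Together these give

$$F\ge\tfrac12(1-N/N_T)\int|\nabla\sqrt n|^2.$$

Conversely, the state $\psi\propto sQ(s\mathbf x_\perp)\varphi_0(z)$ has $F=Cs^2(1-N/N_T)+o(s^2)$ as $s\to0$, with $C>0$. This proves Eq. (17).

For $a_{\rm ho}=0.639\,\mu$m, the three fields of Table I have $e_0/\hbar\omega_z=0.83$, $0.20$ and $0.028$. The depth scales as the inverse square of the LHY coefficient. Any density-dependent reduction of the LHY term by up to 33%, 67% and 87%, respectively, thus leaves $N_c$ exactly unchanged.

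The DMC fits $e=\alpha\rho+\beta\rho^\gamma$ [7] satisfy Eq. (16) with $A$ replaced by $|\alpha|$. Their exact critical number is therefore $N_T(|\alpha|)$. Table II shows that this reproduces the values of Ref. [4] to about 2%.

**TABLE II.** Critical numbers in the trap. The slopes $A$, from Eq. (5), and $\alpha$, from Ref. [7], are in units of $\hbar^2a_{11}/2m$.

| $B$ (G) | $A$ | $-\alpha$ | $D_{\rm fit}/\hbar\omega_z$ | $N_T(A)$ | $N_T(-\alpha)$ | $N_c^{\rm QMC}$ [4] |
|---|---|---|---|---|---|---|
| 56.230 | 0.629 | 0.812 | 0.95 | 4430 | 3430 | 3500 |
| 56.453 | 0.383 | 0.423 | 0.23 | 6600 | 5970 | 6000 |
| 56.639 | 0.192 | 0.203 | 0.03 | 12040 | 11410 | 11300 |

The true low-density slope is $-A$, which depends only on the scattering lengths. The reduction from $N_T(A)$ to $N_T(|\alpha|)$ thus comes from extrapolating the fit to zero density.

Indeed, above 4% of its equilibrium density each fit also obeys Eq. (16) with the true $A$, exponent $3/2$ and $D=1.9\,\hbar\omega_z$. The difference of the two expressions for $e/\rho$ is concave in $\sqrt\rho$, so it suffices to check that density and the zero of the fit. Correcting the fit only below that density, so that it has the true slope and obeys Eq. (16), restores $N_c=N_T(A)$.

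## IV. DISCUSSION

At large effective range, the first range correction to the liquid is governed by the single complex length $\mathcal L$. Equations (8), (9) and (12) give it without fitted parameters. For simple potentials, $\mathcal L$ is nearly fixed by $a$ and $r$, because the mean end-to-end distance of a three-step walk is nearly fixed by its mean square. This gives an analytical reason for the approximate universality observed numerically [4–6].

That universality does not extend to general interactions. A weak extended tail can make $\mathcal L$ arbitrarily small, and a resonance can turn it into three-body loss. A potential fitted to the $a$ and $r$ of a resonant channel therefore does not reproduce that channel's contribution to the equation of state.

We have not obtained a complete equation of state for real $^{39}$K. That requires the two-loop term and the three-body couplings generated by the van der Waals tails.

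Equation (17) is exact for the stated local functionals. Near threshold, the discreteness of the transverse modes adds a logarithmic density dependence that these functionals omit [21], and which is present already at zero range.

The numbers $N_T(A)$ lie about 5% below the MF+LHY values tabulated in Ref. [4], so they move toward the experiment. The remaining discrepancy with Ref. [2] is open. No local finite-range correction that obeys Eq. (16) and has the correct dilute limit can explain it.
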